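\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\K{\mathbb K}
\def\HH{\mathbb H}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\OO{\mathcal O}
\def\U{\mathcal U}
\def\m{\mathfrak m}
\def\eps{\varepsilon}
\def\de{\partial}
\def\sR{{}^*\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{exam}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Fu\v c\'\i k spectrum in the plane]{On the structure of the Fu\v c\'\i k spectrum of planar analytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
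\keywords{Fu\v c\'\i k spectrum, jumping nonlinearity, nodal set, curve selection, quasianalyticity}
\subjclass{35P30, 35J61, 32B20}

\begin{abstract}
We prove that the Fu\v c\'\i k spectrum of the Dirichlet Laplacian on a bounded planar domain with analytic boundary is a locally finite union of points and analytic arcs. In particular, finitely many curves issue from each eigenvalue, whatever its multiplicity, and the half-eigenvalues are discrete. No genericity or non-degeneracy is assumed. The equation is not analytic in the unknown, and logarithmic terms appear when the nodal set changes topology. We show that the solutions are nevertheless described by finitely many equations in a quasianalytic class, and we conclude by a curve selection argument in this class.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain. This paper is about the set $\Sigma$ of pairs $(\alpha,\beta)\in\R^2$ for which the problem
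\begin{equation}\label{e:fucik}
\begin{cases}
-\Delta u=\alpha u^+-\beta u^-&\text{in }\Omega,\\
u=0&\text{on }\de\Omega,
\end{cases}
\end{equation}
has a non-trivial solution, where $u^\pm=\max\{\pm u,0\}$. The closed set $\Sigma$ was introduced by Fu\v c\'\i k \cite{Fu} and Dancer \cite{Da1}. For nonlinearities with different slopes at $+\infty$ and $-\infty$, it plays the role that the spectrum has in the Fredholm alternative.

On an interval, $\Sigma$ is an explicit, locally finite family of curves. It is a long-standing question whether the same picture is valid for partial differential equations:
\begin{equation}\label{e:question}
\text{\it Is $\Sigma$ a locally finite union of curves and points?}
\end{equation}
If the right-hand side of \eqref{e:fucik} were analytic in $u$, a Lyapunov--Schmidt reduction would identify the solutions locally with a finite dimensional analytic set, and finiteness would come from analytic geometry. The function $u^+$, however, is only Lipschitz. The reduced equations have finite regularity, which says nothing about the number of their branches.

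Here we answer \eqref{e:question} affirmatively for all planar domains with analytic boundary. After straightening the nodal set, the equation becomes analytic. What is left is the dependence on the sizes $e^{-\tau_1},\dots,e^{-\tau_k}$ of the small regions in which the nodal set changes topology. We show that this dependence is holomorphic for $\tau_i$ in a domain which is almost a half-plane, and that this is a sufficient substitute for analyticity.

Section \ref{s:curve} contains an abstract curve selection result, and Section \ref{s:neck} the analysis of an elliptic equation on long cylinders. In Section \ref{s:reduction} we reduce \eqref{e:fucik} to the abstract setting, and in Section \ref{s:proofs} we prove the main results. Before stating them, we illustrate the difficulty and recall what was known.

\subsection{Finiteness beyond analytic functions}
The energy associated with \eqref{e:fucik} contains the term $\int (u^+)^2$. The simplest change in a nodal set already destroys its smoothness.

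\begin{exam}[Opening a crossing]
For $0<t<1$, let $f(t)=\int_{[-1,1]^2}\big((x_1x_2-t)^+\big)^2dx$. Then $f''(t)=4(1-t+t\log t)$. Thus $f$ contains the term $\frac23t^3\log t$ and is not $C^3$ up to $t=0$.
\end{exam}

In the variable $\tau=-\log t$, we should therefore expect asymptotic series in the monomials $e^{-a\tau}\tau^l$. The existence of such a series is not enough.

\begin{exam}[A flat oscillation]
The function $e^{-\tau^2}\sin\tau$ has zero asymptotic series and infinitely many isolated zeros.
\end{exam}

In his work on limit cycles, Ilyashenko \cite{Il} used the Phragm\'en--Lindel\"of principle to exclude this behavior for functions which are bounded and holomorphic on a sufficiently large part of the right half-plane. We use the same principle for systems in several variables $\tau_i$, which may tend to infinity at unrelated rates.

\subsection{The Fu\v c\'\i k spectrum}
Let $\lambda_1<\lambda_2<\dots$ be the distinct Dirichlet eigenvalues. The set $\Sigma$ contains the points $(\lambda_k,\lambda_k)$ and the lines $\{\alpha=\lambda_1\}$ and $\{\beta=\lambda_1\}$. Near a simple eigenvalue it consists of two curves, which may coincide (Gallou\"et--Kavian \cite{GK}, Ruf \cite{Ru}). The first non-trivial curve was constructed by de Figueiredo and Gossez \cite{dFG}. Schechter \cite{Sc} showed that in the square $(\lambda_{k-1},\lambda_{k+1})^2$ the spectrum lies between two curves, but his result does not describe the region between them. In dimension at least two there are infinitely many curves asymptotic to the trivial lines \cite{MP}, and computations in the plane display secondary bifurcations \cite{HR}.

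The results closest to \eqref{e:question} are those of Dancer \cite{Da2} and Pistoia \cite{Pi}. They rely on transversality and hold for generic domains, so they give no information on a prescribed domain such as the disc.

\subsection{Main results}
An \emph{arc issuing from} $(\alpha_0,\beta_0)$ is a set of the form
$$\big\{(\alpha,\beta)\ :\ \beta=\varphi(\alpha-\beta),\ \ \alpha-\beta\in\mathcal J\big\},$$
where $\mathcal J$ is an open interval with endpoint $\alpha_0-\beta_0$, the function $\varphi$ is real-analytic with $-1\le\varphi'\le0$, and $\varphi$ is $C^1$ up to that endpoint, where it takes the value $\beta_0$.

\begin{teo}[Structure of the Fu\v c\'\i k spectrum]\label{t:main}
Let $\Omega\subset\R^2$ be a bounded connected open set with real-analytic boundary. Then every point of $\Sigma$ has a neighborhood in which $\Sigma$ consists of this point and of finitely many pairwise disjoint arcs issuing from it.
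\end{teo}

\begin{coro}\label{c:main}
Let $\Omega$ be as in Theorem \ref{t:main}.
\begin{enumerate}[(i)]
\item Outside a locally finite set, $\Sigma$ is a one-dimensional analytic submanifold of $\R^2$. The length of $\Sigma$ is locally finite.
\item A bounded set meets only finitely many components of $\R^2\setminus\Sigma$.
\item Every line of positive slope meets $\Sigma$ in a locally finite set. In particular, given $a,b\in\R$, the half-eigenvalues (see \cite{Ry}), that is, the numbers $\lambda$ with $(a+\lambda,b+\lambda)\in\Sigma$, have no finite accumulation point.
\end{enumerate}
\end{coro}

\begin{oss}
The proof gives no bound on the number of arcs and does not exclude that this number is zero at some points. It is two-dimensional: we use conformal coordinates and the fact that singular zeros of solutions are isolated.
\end{oss}

Several ingredients of the proof come from elsewhere. Kaiser, Rolin and Speissegger \cite{KRS} proved o-minimality for a class of Ilyashenko's functions in several variables without logarithmic terms, and Kaiser \cite{Ka} applied it to the linear Dirichlet problem in domains with corners. In one variable, logarithms are treated in \cite{GKS}; Lemma \ref{l:domains} below is in the spirit of that paper and of \cite{KS}. Since we need logarithms, several variables and values in Banach spaces at the same time, we prove the required statement in full. The use of non-standard solutions, valuations and systems of maximal rank follows Wilkie \cite{Wi}, and the division of power series is that of Grauert and Hironaka (see \cite{Gr}). The treatment of a long passage near an equilibrium as a boundary value problem goes back to Shilnikov \cite{Sh}.

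\section{Curve selection for Dulac functions}\label{s:curve}

Throughout the paper, Banach spaces are complexifications of real ones, and holomorphic maps between them are real at real arguments. For large $R$ we set
$$D_R:=\{\tau\in\C\ :\ \re\tau>R\log(2+|\tau|)\}.$$

\begin{definition}[Dulac functions]
A \emph{Dulac function} is a bounded holomorphic map $N$ from some $D_R$ to a Banach space such that, for every $K$,
\begin{equation}\label{e:dulac}
N(\tau)=\sum e^{-a\tau}\tau^l\,v_{a,l}+O(e^{-K\tau})\qquad\text{as }\tau\to+\infty\text{ in }\R,
\end{equation}
where the sum is finite, $a>0$ and $l\in\N$.
\end{definition}

The expansion is then valid on a domain $D_{R'}$ depending on $K$. Indeed, the error $E$ of order $2K$ is bounded on the closure of some $D_{R_1}$, so $e^{2K\tau}\tau^{-2KR_1}E$ is bounded on $\de D_{R_1}$ and on the real half-line. By the Phragm\'en--Lindel\"of principle it is bounded on both halves of $D_{R_1}$, and hence $E=O(|e^{-K\tau}|)$ on $D_{2R_1}$. In particular, $N'$ is a Dulac function.

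We use variables $x=(\tau_1,\dots,\tau_k,y_1,\dots,y_{n-k})$ and call the $\tau_i$ \emph{large}. Let $\A$ be the ring of polynomials in $\tau_1,\dots,\tau_k$ with coefficients of the form
$$\Phi\big(y,N_1(\tau_1),\dots,N_k(\tau_k)\big),$$
where the $N_i$ are Dulac functions and $\Phi$ is holomorphic near the origin. It is closed under partial derivatives. Each $h\in\A$ is holomorphic, with polynomial growth, on a \emph{complex box} $D_R^k\times\{|y_j|<r\}$ on which the arguments of the maps $\Phi$ stay well inside a ball where these are bounded. A \emph{box} is a real set $\mathsf Q=\{\tau_i>R',\ |y_j|<r'\}$. We say that $h$ is \emph{defined on} $\mathsf Q$ if the closure of $\mathsf Q$ lies in such a complex box.

Fix an ultrafilter $\U$ on some index set, and let $\sR$ be the corresponding ultrapower of $\R$. Its elements are families of real numbers, and a statement about them means that it holds for a set of indices in $\U$. Paths, balls and convergent series attached to such elements are understood index by index. The constant families are called \emph{standard}. The constants $C,K,\eps$ are standard unless we say otherwise.

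A \emph{point} is an element $x\in\sR^n$ whose coordinates $\tau_i$ are positive and infinite, and whose coordinates $y_j$ are infinitesimal. It is \emph{trivial} if $k=0$ and $y=0$. Any $x\in\sR^n$ lying in a box $\mathsf Q$ becomes a point by \emph{recentering}: we subtract from each finite coordinate its standard part and regard it as a variable $y$. The functions defined on $\mathsf Q$ belong to the new ring $\A$.

Recall that a Hardy field is a field of germs of real functions at $+\infty$ which is closed under differentiation. Its elements have limits in $[-\infty,+\infty]$. We write $\Pi_R:=\{\re\sigma>0,\ |\sigma|>R\}$.

\begin{definition}[Regular curves]
Let $\gamma(s)$ be a real-analytic curve along which $\tau_i\to+\infty$ and $y\to0$ as $s\to+\infty$. Suppose that the germs $h\circ\gamma$, $h\in\A$, generate a Hardy field $\HH$ containing $s$. We say that $\gamma$ is \emph{regular} if, whenever $\sigma\in\HH$ tends to $+\infty$ and $\tau_i=o(\sigma)$ for all $i$, the following hold in the parameter $\sigma$.
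\begin{enumerate}[(R1)]
\item Each $\phi\in\HH$ extends holomorphically to some $\Pi_R$, where it has a limit in $\C\cup\{\infty\}$ at infinity.
\item For large $R$, $\gamma$ maps $\Pi_R$ into any given complex box.
\item If $\phi\in\HH\setminus\{0\}$, then $\big|\log|\phi|\big|\le C\big(\log|\sigma|+\sum_i\re\tau_i\big)$ on some $\Pi_R$.
\end{enumerate}
\end{definition}

The rest of the section is devoted to the proof of the following result.

\begin{prop}[Curve selection]\label{p:curve}
Let $x$ be a point, let $G$ be a finite family of functions in $\A$ vanishing at $x$, and let $\vartheta\in\A$ be such that $\vartheta(x)$ is not standard. For every sufficiently small box $\mathsf Q$, there are
\begin{enumerate}[(i)]
\item a standard connected analytic manifold $W_0\subset\mathsf Q\cap\{G=0\}$, which contains $x$ and on which $\vartheta$ is not constant;
\item a curve $\gamma$ in $W_0$, regular after recentering, and a smooth path in $W_0\cap\{\vartheta=\vartheta(x)\}$ from $x$ to $\gamma(s)$, for some infinite $s$.
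\end{enumerate}
\end{prop}

\subsection{Regular curves in the complex domain}
Fix a regular curve, with field $\HH$, and a parameter $\tau\in\HH$ such that $\tau\to+\infty$ and all large variables are $o(\tau)$. An \emph{admissible domain} is a set
$$\big\{|\tau|>R,\ \re\tau>|\tau|\,\omega(|\tau|)\big\},\qquad \omega=\omega_0+\tau^{-1/2},$$
where $0\le\omega_0\in\HH$, $\int^\infty\omega_0\,d\tau/\tau<\infty$ and $R$ is large. The intersection of two admissible domains contains a third one.

\begin{lm}\label{l:domains}
\begin{enumerate}[(i)]
\item Given $\phi\in\HH\setminus\{0\}$ and $\eps>0$, we have $|\log|\phi||\le\eps\re\tau$ on some admissible domain.
\item A bounded holomorphic function on an admissible domain, which is $O(e^{-K\tau})$ on the real axis for every $K$, vanishes identically.
\item Let $\HH_1\ni\tau$ be a Hardy field in which every non-zero element is holomorphic on an admissible domain and equal there to $\phi\,e^{-a\tau}(1+o(1))$, with $\phi\in\HH\setminus\{0\}$ and $a\in\R$. Let $\sigma\in\HH_1$ satisfy $\sigma/\tau\to+\infty$. Then, for large $R$, $\tau$ is a holomorphic function of $\sigma\in\Pi_R$, which tends to infinity and takes values in any given admissible domain.
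\end{enumerate}
\end{lm}

\begin{proof}
We use twice the following fact. If an element $\nu$ of a Hardy field containing $\tau$ is bounded and not integrable with respect to $d\tau/\tau$, then $\tau\nu'/\nu\to0$. Indeed, any other limit would force $\nu$ to grow or to decay at least like a power.

(i) By (R3), it is enough to estimate $\re\tau_i$. Let $g=\tau_i/\tau$, so that $1/\tau\le g\to0$. The function $\nu=\tau g'/g$ is bounded and not integrable. Hence $\tau g''/g'=\nu+\tau\nu'/\nu-1$ has a finite limit, and by (R1) it is bounded on some $\Pi_R$. Integrating along circles, we get first $|g'(\tau)|\le C|g'(|\tau|)|$ and then $|\im g(\tau)|\le C|\tau||g'(|\tau|)|$. Therefore
$$|\re\tau_i|\le|g(\tau)|\re\tau+C|\tau|^2|g'(|\tau|)|,$$
and we take for $\omega_0$ a large multiple of $\tau|g'|$.

(ii) In the variable $\log\tau$, the domain is a symmetric half-strip of width $b(u)=\pi-2\arcsin\omega(e^u)$. We have $b'\to0$ and $\int^\infty b'^2/b<\infty$. Under these conditions, the symmetric conformal map onto a strip of width $\pi$ has real part $\pi\int^u b^{-1}+O(1)$, by the theorem of Ahlfors and Warschawski \cite{Wa}. In our case this is $u+O(1)$. We thus obtain a bounded holomorphic function on a half-plane which decays faster than every exponential on the real axis, and such a function is zero.

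(iii) By (i) and (R1), every element of $\HH_1$ has a limit at infinity in some admissible domain. The function $\nu=\tau\sigma'/\sigma-1$ is positive and not integrable, and
$$\frac{d\log\tau}{d\log\sigma}=\frac1{1+\nu}.$$
We solve this equation along the circle $|\sigma|=\text{const}$, starting from a large real value $\tau_0$, for $|\arg\sigma|\le\pi/2$. As long as $\tau$ stays in a suitable admissible domain, $\log\tau$ changes by a bounded amount. If $\nu\not\to0$, then $|\arg\tau|\le(1-c)\pi/2$ for some $c>0$. If $\nu\to0$, then $\tau\nu'/\nu\to0$, so $\nu=(1+o(1))\nu(\tau_0)$ along the path and $|\arg\tau|\le\frac\pi2(1-\frac12\nu(\tau_0))$. In this case $\nu$ is asymptotic to an element of $\HH$, and $\omega=o(\nu)$ because $\omega$ is integrable. In both cases $\tau$ does not reach the boundary of the domain.
\end{proof}

\subsection{Two lemmas on power series}
For $\rho\in(0,\infty)^n$ and $f=\sum f_\nu z^\nu$, let $\|f\|_\rho=\sum|f_\nu|\rho^\nu$. Given $\nu_1,\dots,\nu_p\in\N^n$, let $\Delta_j=(\nu_j+\N^n)\setminus\bigcup_{i<j}(\nu_i+\N^n)$, and let $\Delta_0$ be the complement of their union.

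\begin{lm}[Division]\label{l:division}
Suppose that $\|G_j-z^{\nu_j}\|_\rho\le\frac12\rho^{\nu_j}$ for all $j$. Then every $f$ of finite norm can be written uniquely as $f=\sum q_jG_j+\mathcal Rf$, with $q_jz^{\nu_j}$ supported in $\Delta_j$ and $\mathcal Rf$ supported in $\Delta_0$. Moreover, $\sum\rho^{\nu_j}\|q_j\|_\rho+\|\mathcal Rf\|_\rho\le2\|f\|_\rho$, and $\mathcal Rf$ depends holomorphically on $f$ and on the $G_j$.
\end{lm}

\begin{proof}
The map $(q,r)\mapsto\sum q_jG_j+r$ is within distance $\frac12$ of the isometric isomorphism $(q,r)\mapsto\sum q_jz^{\nu_j}+r$.
\end{proof}

Let $g=(g_1,\dots,g_r)$ and let $J$ be an $r\times r$ minor of $Dg$. We denote by $X_1h,\dots,X_{n-r}h$ the minors of $D(g,h)$ obtained by adding one column to those of $J$. The vector fields $X_i$ span the kernel of $Dg$ where $J\ne0$. We write $X^\nu$ for any product of them, including the empty one.

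For a complete non-archimedean field $\K$, let $\K\langle z\rangle$ be the Tate algebra of power series whose coefficients tend to zero. We recall from \cite{BGR} that it is a regular Noetherian Jacobson ring, that it admits Noether normalization, and that its maximal ideals are given by the points of the unit polydisc over finite extensions of $\K$.

\begin{lm}\label{l:algebra}
Let $S$ be $F[[z]]$ or $\K\langle z\rangle$, over a field of characteristic zero, and let $g_j,h\in S$. Then, for some $N$, $J^Nh$ belongs to the ideal generated by the $g_j$ and the products $h\,X^\nu h$.
\end{lm}

\begin{proof}
Let $I=(g,X^\nu h)$, and let $\mathfrak q\not\ni J$ be a minimal prime over $I$. Since $I$ is stable under the $X_i$, so is $\mathfrak q$. Thus the differentials of the elements of $\mathfrak q$ have rank $r$ modulo $\mathfrak q$. This rank is at least the height of $\mathfrak q$, as one sees by taking a Noether normalization of $S/\mathfrak q$ and the minimal polynomials of the remaining coordinates. So $\mathfrak q$ has height at most $r$. On the other hand, the $g_j$ are part of a regular system of parameters at every prime containing them and not containing $J$. Hence $(S/(g))[1/J]$ is regular, thus a product of domains, and $\mathfrak q$ is one of its minimal primes. In each factor, $I$ is therefore either zero or the unit ideal, and in both cases $h\in hI$.
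\end{proof}

\subsection{The inductive statements}
Let $x$ be a point and let $F(x)\subset\sR$ be the field generated by the values $h(x)$, $h\in\A$. Choose $g_1,\dots,g_r\in\A$ vanishing at $x$, with a minor $J(x)\ne0$ and with $r$ as large as possible. We call $W=\{g=0,\ J\ne0\}$ a \emph{support} of $x$, and we set $\dim x=n-r$. By maximality, $h(x)=0$ implies $X_ih(x)=0$. In particular, each $X_i$ induces a derivation of $F(x)$.

Let $\OO_0$ be the smallest convex subring of $\sR$ containing $1$ and all $e^{\tau_i}$. It contains the values of all functions in $\A$. We prove the following two statements, for points with at most $k$ large variables and any number of variables $y$.

\begin{itemize}
\item[$(A_k)$] {\it Let $\OO\supset\OO_0$ be a convex subring, with maximal ideal $\m$. Let $g_1,\dots,g_r\in\A$ satisfy $g_j(x)\in\m$ and have a minor $J(x)\notin\m$, with $r$ as large as possible. Then every $h\in\A$ with $h(x)\in\m$ vanishes on $\{g=0\}\cap B_\rho(x)$, for some positive $\rho\notin\m$.}
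\item[$(B_k)$] {\it If $x$ is non-trivial and $\dim x\le1$, then $x=\gamma(s)$ for a regular curve $\gamma$ and an infinite $s$.}
\end{itemize}

In $(B_k)$, we have $h(x)=0$ if and only if $h\circ\gamma=0$. Thus $F(x)$ is isomorphic to the field of $\gamma$, and $\dim x=1$.

In $(A_k)$, the implicit function theorem gives a point $c\in\{g=0\}$ with $|c-x|\in\m$. We call any such $c$ a \emph{lift} of $x$ for $\OO$. It satisfies $h(c)=0$ if and only if $h(x)\in\m$. Consequently $F(c)\subset\OO$, the functions $g$ define a support of $c$, and
\begin{equation}\label{e:N}
\text{\it every $h\in\A$ vanishing at $c$ vanishes on the support of $c$ near $c$.}
\end{equation}
Taking $\OO=\sR$ and $\m=0$, we see that $(A_k)$ implies \eqref{e:N} at every point.

To prove $(A_k)$, it is enough to find $N\in\N$, finitely many products $X^\nu$ and $\Lambda\in\OO$ such that
\begin{equation}\label{e:enough}
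|J^Nh|\le\Lambda\max\big\{|g_j|,\,|h\,X^\nu h|\big\}\qquad\text{on }B_{1/\Lambda}(x).
\end{equation}
Indeed, $X^\nu h(x)\in\m$ by the maximality of $r$, so $\Lambda|X^\nu h|<|J|^N$ on a ball of radius $\rho\notin\m$.

\begin{lm}[Paths]\label{l:path}
Assume $(B_k)$. Let $c$ be a point with at most $k$ large variables and with support $W$, for which \eqref{e:N} holds. Let $\vartheta,\delta\in\A$, with $\vartheta(c)$ not standard and $\delta(c)\neq0$, and let $\mathsf Q$ be a box on which $g,\vartheta,\delta$ are defined.
\begin{enumerate}[(i)]
\item The differential of $\vartheta|_W$ does not vanish at $c$.
\item The point $c$ lies in a standard component $W_0$ of $W\cap\mathsf Q\cap\{\delta\ne0\}$. Every function defined on $\mathsf Q$ which vanishes at $c$ vanishes on $W_0$.
\item There are a curve $\gamma$ in $W_0$, regular after recentering, and a smooth path in $W_0\cap\{\vartheta=\vartheta(c)\}$ from $c$ to $\gamma(s)$, with $s$ infinite. Along the path, $|\delta|$ and all $e^{-\tau_i}$ stay above a positive element of $F(c)$.
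\end{enumerate}
\end{lm}

\begin{proof}
Suppose first that (i) holds, and let $J_1$ be a maximal minor of $D(g,\vartheta)$ which does not vanish at $c$. For a standard $a\in\R^n$ with $|a|<\frac14$, set
$$\Theta_a(x)=(\delta JJ_1)^2\,e^{a\cdot x}\prod_i(\tau_i-R')e^{-\tau_i}\prod_j(r'^2-y_j^2),$$
where $R',r'$ define $\mathsf Q$. The sets $\{\Theta_a\ge\eps\}$ in $W\cap\mathsf Q$ are compact. So $\Theta_a$ attains its maximum, at some $c_1$, on the component of
$$W\cap\mathsf Q\cap\{\vartheta=\vartheta(c)\}\cap\{\Theta_a>\tfrac12\Theta_a(c)\}$$
which contains $c$. Let $Y_j$ be the vector fields associated with $(g,\vartheta)$ and $J_1$. Then $Y_j\log\Theta_a(c_1)=0$. The left-hand sides depend submersively on $a$. By Sard's theorem, we may choose $a$ so that they have independent differentials on $W$ at all their common zeros. After clearing denominators they belong to $\A$, and hence $\dim c_1\le1$ after recentering. The point $c_1$ is non-trivial because $\vartheta(c_1)$ is not standard, so $(B_k)$ provides $\gamma$.

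The tail of $\gamma$ lies in one component $W_0$, which then contains $c_1$ and $c$. The second claim in (ii) follows from \eqref{e:N} and analytic continuation. The lower bounds in (iii) follow from the inequality $\Theta_a\le C\min\{1,\delta^2\}e^{-\sum\tau_i/2}$.

If (i) fails, then $X_i\vartheta(c)=0$ for all $i$, so by \eqref{e:N} the function $\vartheta$ is constant on the component of $W\cap\mathsf Q$ through $c$. We repeat the argument without $J_1$ and without the constraint on $\vartheta$. It produces a non-trivial point of dimension zero, which contradicts $(B_k)$.
\end{proof}

\begin{lm}\label{l:larger}
Assume $(B_k)$ and, if $k\ge1$, that $(A_k)$ holds for $\OO=\OO_0$. Then $(A_k)$ holds for every $\OO$.
\end{lm}

\begin{proof}
Let $c$ be a lift of $x$ for $\OO_0$, with $c=0$ if there are no large variables, and let $F=F(c)\subset\OO_0$. We claim that, if the Taylor series at $c$ of $f\in\A$ lies in the ideal of $F[[z]]$ generated by those of $f_1,\dots,f_p\in\A$, then $|f|\le\Lambda\max|f_j|$ on $B_{1/\Lambda}(c)$ for some $\Lambda\in\OO_0$. By Lemma \ref{l:algebra}, this gives \eqref{e:enough}.

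Fix rationally independent weights $w_i>0$, and call initial the monomial of least weight in a series. By Dickson's lemma, there are finitely many combinations $G_j$ of the $f_i$, with coefficients in $F[z]$, whose initial terms $z^{\nu_j}$ generate the initial ideal. By the Cauchy estimates, Lemma \ref{l:division} applies with $\rho_i=\Lambda_1^{-w_i}$ for a large $\Lambda_1\in\OO_0$. It remains to see that $\mathcal Rf=0$.

The remainder of the formal division is zero, and there is nothing more to prove if $c=0$. Otherwise, let $\delta\in\A$ be a common denominator for the coefficients of the combinations, and let $W_0$ be given by Lemma \ref{l:path} with $\vartheta=\tau_1$. As the base point varies in $W_0$, the $G_j$ keep their initial terms. Each coefficient of the formal remainder is a function defined on the fixed box $\mathsf Q$, divided by a power of $\delta$. It vanishes at $c$, hence on $W_0$. So the whole remainder vanishes at every standard point of $W_0$, and thus at $c$.
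\end{proof}

\subsection{Elimination of the largest variable}
In this subsection we assume $(A_{k-1})$ and $(B_{k-1})$. Let $x$ be a point with $k$ large variables, the largest being $\tau:=\tau_1$, and let $t=e^{-\tau}$. For $i\ge2$, write $\tau_i=\ell_i\tau+\sigma_i$, where $\ell_i\in[0,1]$ is the standard part of $\tau_i/\tau$. After changes of sign and recentering, the coordinates
$$(1/\tau,\sigma_2,\dots,\sigma_k,y)$$
make $x$ a point with at most $k-1$ large variables $\tau_i'$, and each $\tau_i'/\tau$ is infinitesimal. We call these coordinates \emph{slow}, and denote their ring of functions by $\A'$.

In the slow coordinates, let $c$ be a lift of $x$ for the ring
$$\OO'=\{a\in\sR\ :\ |a|\le t^{-\eps}\text{ for every }\eps>0\}.$$
Let $W$ be its support. By Lemma \ref{l:path} (i) and the implicit function theorem, we may choose the lift so that $\tau(c)=\tau(x)$. Let $F$ be the field generated by the values of $\A'$ at $c$. Its non-zero elements have size $t^{o(1)}$, and so do the non-zero numbers algebraic over it. Fix $\eps_0>0$ such that $|x-c|\le t^{2\eps_0}$ in the original coordinates.

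Let $\B$ be the ring of functions of a base point $w$ and of $z\in\C^n$ generated by
\begin{itemize}
\item the functions $h(w+t^{\eps_0}z)$, for $h\in\A$, where now $t=e^{-\tau(w)}$;
\item the $z_i$ and the real powers of $t$;
\item the quotients of elements of $\A'$, evaluated at $w$, whose denominator does not vanish at $c$.
\end{itemize}
Inserting \eqref{e:dulac} for $\tau$ and for the variables with $\ell_i>0$, and using Taylor's formula, we expand any $f\in\B$ as
\begin{equation}\label{e:expansion}
f(w,z)\sim\sum_at^af_a(w,z),
\end{equation}
with finitely many exponents below any bound. Each $f_a$ is a polynomial in $z$. Its coefficients are functions in $\A'$, all defined on one box $\mathsf Q$, divided by powers of one function $\delta\in\A'$ with $\delta(c)\ne0$. We take $\delta$ divisible by $1/\tau$ and by all $e^{-\tau_i'}$.

The meaning of \eqref{e:expansion} is the following. Given $K$, there is $\eps>0$ such that the terms with $a\le K+1$ approximate $f$ within $|t|^K$, for $|z|\le|t|^{-\eps_0/2}$ and for all $w$ in a fixed slow complex box such that
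\begin{equation}\label{e:region}
|t|<\eps\qquad\text{and}\qquad|\delta(w)|>|t|^\eps.
\end{equation}
Indeed, \eqref{e:region} bounds $\log|\tau|$, $\log(2+|\sigma_i|)$ and $|\re\sigma_i|$ by $C+C\eps\re\tau$.

Let $\K$ be the field of formal series $\sum c_at^a$, with $c_a\in F$ and finitely many real exponents below any bound. It is complete for the valuation $v$ given by the least exponent. Evaluating \eqref{e:expansion} at $w=c$ gives a ring homomorphism $f\mapsto\hat f$ from $\B$ to $\K\langle z\rangle$, which commutes with $\de/\de z_i$. Finite sums in $\K\langle z\rangle$ will be identified with elements of $\B$, by choosing representatives of their coefficients.

\begin{lm}[From formal to actual relations]\label{l:transfer}
Given $f_1,\dots,f_p\in\B$, there is $C$ with the following property. If $f\in\B$, $\hat f\in(\hat f_1,\dots,\hat f_p)$ and $v(\hat f)\ge K$, then
$$|f(c,z)|\le t^{K-C}\max_j|f_j(c,z)|\qquad\text{for }|z|\le1.$$
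\end{lm}

\begin{proof}
We may take $K=0$. The coefficients of $t^0$ in the elements of $(\hat f_1,\dots,\hat f_p)$ with $v\ge0$ form an ideal of $F[z]$. Choose a monic Gr\"obner basis for it, for the order defined by rationally independent weights $w_i>0$, the leading monomials $z^{\nu_j}$ being now those of greatest weight. We lift it to combinations $G_j\in\B$ of the $f_i$, with finite sums as coefficients and $v(\hat G_j)=0$. These do not depend on $f$. We choose $\mathsf Q$ and $\delta$ for $f$ and the $G_j$, and apply Lemma \ref{l:path} in the slow coordinates with $\vartheta=1/\tau$. We obtain $W_0$, a regular curve $\gamma$ on which the large variables are $o(\tau)$, and a path along which $|\delta|=t^{o(1)}$.

Every coefficient in \eqref{e:expansion} which vanishes at $c$ vanishes on $W_0$. Take $\rho_i=|t|^{-\eta w_i}$, with $\eta>0$ small, and then $\eps$ small compared with $\eta$. On the part of $W_0$ where \eqref{e:region} holds, Lemma \ref{l:division} applies to the $G_j$, and $\|f\|_\rho\le|t|^{-1}$. The coefficients of $\mathcal Rf$ are real-analytic there. It is enough to prove that they vanish at $c$.

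We first show that $\mathcal Rf$ is flat. Dividing the lowest coefficient of $\hat f$ by the Gr\"obner basis and iterating, we find for each $K'$ finite sums $q_j$, with $q_jz^{\nu_j}$ supported in $\Delta_j$, such that $v(\hat f-\sum q_j\hat G_j)>K'+1$. Their coefficients are obtained from those of $f$ and $G_j$ by ring operations, so the same cancellations take place on $W_0$. By the uniqueness of the division,
\begin{equation}\label{e:flat}
\|\mathcal Rf\|_\rho\le2\Big\|f-\sum q_jG_j\Big\|_\rho\le C_{K'}t^{K'}
\end{equation}
at the points of $W_0$ which satisfy \eqref{e:region} with some $\eps(K')>0$.

Parametrize $\gamma$ by $\tau$. For $\xi\in\R^{\dim W}$ with $|\xi|<1$, let $w(\tau,\xi)$ be the solution of the equations of $W$ near $\gamma(\tau)$ whose free coordinates are those of $\gamma(\tau)$ shifted by $t\xi$. By (R2), Lemma \ref{l:domains} (i) and the implicit function theorem, $w(\cdot,\xi)$ is holomorphic and satisfies \eqref{e:region} on an admissible domain independent of $\xi$. The identities valid on $W_0$ persist for complex $\tau$, so the division can be performed there too. Each coefficient of $t\,\mathcal Rf(w(\tau,\xi))$ is then bounded and holomorphic in $\tau$. By \eqref{e:flat} and Lemma \ref{l:domains} (ii), it is zero.

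Thus $\mathcal Rf$ vanishes on a neighborhood in $W_0$ of the tail of $\gamma$. By analytic continuation along the path, it vanishes at $c$.
\end{proof}

\begin{lm}\label{l:step}
The statement $(A_k)$ holds for $\OO=\OO_0$, and $(B_k)$ holds.
\end{lm}

\begin{proof}
Lemmas \ref{l:algebra} and \ref{l:transfer} give \eqref{e:enough} with $\Lambda=t^{-C}$, which proves the first claim. For the second, let $g=(g_1,\dots,g_{n-1})$ vanish at $x$, with a minor $J(x)\ne0$. Set $z(x)=t^{-\eps_0}(x-c)$. Then $|z(x)|\le t^{\eps_0}$, and the component $z_1(x)$, which corresponds to $\tau$, is zero.

\smallskip\noindent{\it Step 1. There are formal solutions.}
Let $I$ be the ideal of all $f\in\K\langle z\rangle$ such that $\hat J^Nf=\sum a_j\hat g_j+a_0z_1$ for some $N$ and some $a_j$. Denote by a superscript $K$ the truncation at order $t^K$. For $f\in I$, the expansion of $J^Nf^K-\sum a_j^Kg_j-a_0^Kz_1$ has valuation at least $K$ and lies in $(\hat g,z_1,\hat J^N)$. We apply Lemma \ref{l:transfer} at $z(x)$ and divide by $|J(x)|^N$, obtaining
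\begin{equation}\label{e:small}
|f^K(z(x))|\le t^{K-C_f}\qquad\text{for every }K.
\end{equation}
In particular, $1\notin I$. Hence the set $\mathcal Z$ of zeros of $(\hat g,z_1)$ at which $\hat J\ne0$, in the unit polydisc over the algebraic closure of $\K$, is not empty.

\smallskip\noindent{\it Step 2. The set $\mathcal Z$ is finite and $\dim W=1$.}
Let $\hat z\in\mathcal Z$. Since $\K$ has divisible value group and residue characteristic zero, the components of $\hat z$ are series in $t$ with coefficients in a finite extension $F_1$ of $F$. Each tangent field $X$ of $W$ induces a derivation of $F_1$. We extend it to series by $X(t^a)=-a\,t^aX\tau$; this does not lower the valuation. The chain rule gives
$$0=X\big(\hat g(\hat z)\big)=\widehat{Dg}(\hat z)\,\big[Xc+O(t^{\eps_0})\big].$$
The kernel of $\widehat{Dg}(\hat z)$ is a line, so $\dim W\le1$. By Lemma \ref{l:path} (i), $X\tau\ne0$ for some $X$, so this line is transversal to $\{z_1=0\}$. Thus every point of $\mathcal Z$ is a simple zero, and $\mathcal Z$ is finite by Noetherianity.

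It follows that $\mathcal Z$ is the zero set of $I$, and that $I$ contains a monic polynomial in each $z_i$. Factoring these polynomials and using \eqref{e:small}, we find that $z(x)$ has an asymptotic expansion $\hat z$ in powers of $t$. It has positive valuation and real coefficients, which generate a finite extension $F_1\subset\sR$ of $F$. By \eqref{e:small} again, $\hat z\in\mathcal Z$.

\smallskip\noindent{\it Step 3. Construction of the curve.}
Write $F_1=F(\xi)$ with $\xi$ infinitesimal. In the slow coordinates, $(c,\xi)$ is a non-trivial point of dimension at most one. By $(B_{k-1})$, it lies on a regular curve, whose field is isomorphic to $F_1$ and which we parametrize by $\tau$. The truncations $x^K=c+t^{\eps_0}\hat z^K$ thereby become functions of $\tau$, holomorphic on admissible domains.

On such domains, $g(x^K)=O(|t|^{K-C})$, while the Jacobian of $g$ with respect to the variables other than $\tau$ has modulus at least $|t|^C$, with $C$ independent of $K$. The implicit function theorem gives a holomorphic solution $\gamma(\tau)$ of $g=0$ such that, for every large $K$, $\gamma-x^K=O(|t|^{K-C'})$ on some admissible domain. By local uniqueness, $x=\gamma(\tau(x))$.

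For $h\in\A$, the function $h\circ\gamma$ has the expansion $\hat h(\hat z)$. If this is zero, then $h\circ\gamma=0$ by Lemma \ref{l:domains} (ii), applied to $t\,h\circ\gamma$. Otherwise, $h\circ\gamma=\phi\,t^a(1+o(1))$ on an admissible domain, with $\phi\in F_1\setminus\{0\}$. These germs therefore generate a field, which is closed under differentiation because the components of $\gamma'$ are quotients of minors of $Dg$. By Lemma \ref{l:domains} (i) and the regularity of the slow curve, on suitable admissible domains each non-zero element $\phi_1$ of this field has a limit and satisfies $|\log|\phi_1||\le C\re\tau$, and $\gamma$ takes values in any given complex box. Lemma \ref{l:domains} (iii) now gives (R1)--(R3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:curve}]
A one-dimensional semianalytic germ has finitely many half-branches, each given by convergent Puiseux series. This proves $(B_0)$. By Lemmas \ref{l:larger} and \ref{l:step}, $(A_k)$ and $(B_k)$ hold for all $k$. The proposition follows from Lemma \ref{l:path} with $\delta=1$.
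\end{proof}

\section{Solutions on long cylinders}\label{s:neck}

In this section we show that Dulac functions arise from elliptic equations on the cylinders $[0,\tau]\times\mathbb S^1\ni(s,\theta)$. Fix an integer $m\ge2$, let $L=(\de_s-m)^2+\de_\theta^2$, and consider
\begin{equation}\label{e:neck}
L\psi=Q(\psi):=a(\theta,\psi,\nabla\psi)\cdot D^2\psi+a_0(\theta,\psi,\nabla\psi)+r^2\,b(\theta,r,\psi,\mu),\qquad r=r_0e^{-s}.
\end{equation}
Here $\mu$ is a parameter in a finite dimensional complex ball. The functions $a,a_0$ are smooth in $\theta$, and $b$ is Lipschitz in $\theta$. With values in these spaces, they are bounded and holomorphic in $\mu$ and in $(r,\psi,\nabla\psi)$ near zero. Finally, $a$ vanishes to first order and $a_0$ to second order at $(\psi,\nabla\psi)=0$.

Let $\mathsf P_{>m},\mathsf P_m,\mathsf P_{<m}$ be the projections on the modes $e^{ij\theta}$ with $|j|>m$, $|j|=m$ and $|j|<m$. We impose the conditions
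\begin{equation}\label{e:data}
\mathsf P_{>m}\psi(0)=d_+,\qquad\big(\psi(\tau),\mathsf P_{<m}\de_s\psi(\tau)\big)=d_-,\qquad\mathsf P_m\psi(\tau/2)=e^{-\tau/6}d_0,
\end{equation}
where $d=(d_+,d_-,d_0)$ is measured in $H^{5/2}(\mathbb S^1)$. We use the norms
$$\|\psi\|_k=\sup_s\frac{\|\psi\|_{H^k([s,s+1]\times\mathbb S^1)}}{e^{-s/4}+e^{-(\tau-s)/4}}.$$
There are two limit problems, for which the weight is $e^{-|s|/4}$. The first is \eqref{e:neck} on $\{s\ge0\}$ with the datum $d_+$. The second is \eqref{e:neck} with $b=0$ on $\{s\le0\}$, with the datum $d_-$ at $s=0$. We denote their solutions by $\psi_+$ and $\psi_-$.

\begin{prop}\label{p:neck}
There is $\eps_*>0$ such that, for $|d|<\eps_*$, small $r_0$ and large $\tau$, the problem \eqref{e:neck}--\eqref{e:data} and the two limit problems have unique solutions in a fixed small ball for $\|\cdot\|_3$. Their norms are at most $C(|d|+r_0^2)$.

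Let $\mathcal C_\tau(d,\mu)\in(H^{5/2}\times H^{3/2})^2$ be the Cauchy data of the solution at the two ends, and let $\mathcal C_\infty(d,\mu)$ be those of $\psi_+$ and $\psi_-$. Then $\mathcal C_\tau-\mathcal C_\infty$ is a Dulac function of $\tau$, with values in the space of bounded holomorphic functions of $(d,\mu)$. The derivative $\de_d\mathcal C_\infty$ differs from the one for $Q=0$ by $O(|d|+r_0^2)$.

If $Q$ preserves the functions which are odd in $\theta$, the same holds in that class.
\end{prop}

\begin{proof}
{\it Step 1. Existence.} On the $j$-th mode, $L=(\de_s-m-|j|)(\de_s-m+|j|)$. For $|j|>m$ the two exponents have opposite signs, and \eqref{e:data} is a Dirichlet problem. For $|j|<m$ both are at least $1$, and \eqref{e:data} prescribes Cauchy data at $s=\tau$. For $|j|=m$ they are $2m$ and $0$, and we integrate the factor $\de_s$ from the midpoint. The explicit Green functions show that the linear problem is uniquely solvable, with
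\begin{equation}\label{e:linear}
\|\psi\|_3\le C\big(\|L\psi\|_1+|d_+|+|d_-|+e^{\tau/8}|\mathsf P_m\psi(\tau/2)|\big)
\end{equation}
and $C$ independent of $\tau$. In two dimensions $H^2$ is an algebra and multiplies $H^1$. Hence $\|Q(0)\|_1\le Cr_0^2$ and
$$\|Q(\psi)-Q(\tilde\psi)\|_1\le C\big(\|\psi\|_3+\|\tilde\psi\|_3+r_0^2\big)\|\psi-\tilde\psi\|_3.$$
The contraction principle gives the solution and its holomorphic dependence on $(d,\mu)$. The same argument applies to the limit problems and gives the estimate on $\de_d\mathcal C_\infty$.

\smallskip\noindent{\it Step 2. Complex lengths.} Let $\tau\in D_R$ and $T=\re\tau$. Fix a smooth function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
$$\kappa(s)=s+\tfrac i2\im\tau\,\big(\chi(s-T/4)+\chi(s-3T/4)\big),\qquad s\in[0,T].$$
Thus $\kappa(T/2)=\tau/2$ and $\kappa(T)=\tau$. We pose the problem on $[0,T]\times\mathbb S^1$, with $r=r_0e^{-\kappa}$ and with $\de_s$ replaced by $(\kappa')^{-1}\de_s$, both in the equation and in the norms.

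The exponents $\ell=m\pm|j|$ are real. So the kernels $e^{\ell(\kappa(s)-\kappa(s'))}\kappa'(s')$ have the same modulus as before, apart from the factor $|\kappa'|$. Therefore \eqref{e:linear} still holds, provided that the norm of $L\psi$ is multiplied by $C|\tau|$ on the two unit intervals where $\kappa'\ne1$. On these intervals the new and the old norms are equivalent up to a factor $|\tau|^C$. On the other hand, the estimates for $Q$ gain there a factor $e^{-T/16}$, since every term of $Q$ is quadratic or contains $r^2$. For large $R$ the gain prevails, and the contraction argument works uniformly in $\tau\in D_R$. This defines a bounded extension of $\mathcal C_\tau$.

To see that it is holomorphic, keep the interval $[0,T]$ fixed and let $\kappa$ vary, with $\kappa(0)=0$, $\kappa'=1$ near the ends and $\tau=\kappa(T)$. By the implicit function theorem, the Cauchy data depend holomorphically on $\kappa\in C^3$. They are unchanged by real reparametrizations close to the identity which fix the midpoint and a neighborhood of the ends. Hence, at a smooth $\kappa$, their derivative vanishes in the directions $\kappa'\phi$, where $\phi$ is real and vanishes at the midpoint and near the ends. By complex linearity, the same is true for complex $\phi$. So the Cauchy data are locally a holomorphic function of $\kappa(T/2)$ and $\kappa(T)$ alone. Since the contours for nearby values of $\tau$ can be reparametrized over one interval, $\mathcal C_\tau$ is holomorphic in $\tau$.

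\smallskip\noindent{\it Step 3. The expansion.} Now $\tau$ is real. All the coefficients and remainders below are bounded holomorphic functions of $(d,\mu)$. Let $E^k_\pm$ be the space of functions on $\{\pm s\ge0\}$ which have, in the $H^k$ norms on unit intervals, an asymptotic expansion $\sum_{n\ge1}e^{-n|s|}p_n(s)$, where the $p_n$ are polynomials with coefficients in $H^k(\mathbb S^1)$.

If $\psi=O(e^{-|s|/4})$ and $L\psi$ has such an expansion up to a non-integer order, then so does $\psi$, by separation of variables. If $\psi$ has an expansion up to order $K$, then $Q(\psi)$ has one up to order $K+\frac14$. By iteration, $\psi_\pm\in E^3_\pm$. The linearized problems, with operators $L_\pm=L-Q'(\psi_\pm)$, are solvable by Step 1. The same iteration shows that their solutions are in $E^3_\pm$ when the right-hand sides are in $E^1_\pm$.

Let $\mathcal P^k$ be the class of functions of $(s,\theta,\tau)$ with a uniform asymptotic expansion $\sum_{n\ge0}e^{-n\tau/6}\Psi_n$, where each $\Psi_n$ is a polynomial in $\tau$ with coefficients of the form
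$$p(s)+e_+(s)+e_-(s-\tau),\qquad p\text{ a polynomial},\quad e_\pm\in E_\pm^k.$$
The $\Psi_n$ are uniquely determined. The class $\mathcal P^2$ is an algebra and multiplies $\mathcal P^1$. Indeed, in a product $e_+(s)e_-(s-\tau)$ we expand both factors to order $K$. The product of the remainders is $O(e^{-K\tau})$, and all other terms have the required form because $e^{-s}e^{s-\tau}=e^{-\tau}$. In the same way, Taylor's formula in each of two groups of variables shows that a holomorphic function of small arguments $e_+(s)$ and $e_-(s-\tau)$ belongs to the class. It follows that $Q(\Psi)\in\mathcal P^1$ for every finite sum
$$\Psi=\psi_+(s)+\psi_-(s-\tau)+\sum_{1\le n<N}e^{-n\tau/6}\Psi_n\in\mathcal P^3.$$

Suppose that $\Psi$ satisfies \eqref{e:neck}--\eqref{e:data} up to errors $O(\tau^Ce^{-N\tau/6})$, which is the case for $N=1$. We choose $\Psi_N=p+e_++e_-$ so as to cancel the errors of order $e^{-N\tau/6}$. The operator $L$ is surjective on polynomials in $s$, and its kernel consists of the constant modes $|j|=m$. So we can first choose $p$ to cancel the polynomial part of the error in the equation, together with the error at the midpoint. Then we solve the problems for $L_\pm$ to cancel the remaining errors in the equation, including $Q'(\psi_\pm)p$, and those at the two ends. The new errors are $O(\tau^Ce^{-(N+1)\tau/6})$.

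Since $\frac16>\frac18$, the corrections tend to zero in the norm $\|\cdot\|_3$, so $\Psi$ lies in the ball of Step 1 for large $\tau$. By \eqref{e:linear}, $\|\psi-\Psi\|_3=O(\tau^Ce^{\tau/8-N\tau/6})$. Taking traces, we obtain \eqref{e:dulac}.
\end{proof}

\section{Finite dimensional equations for the Fu\v c\'\i k problem}\label{s:reduction}

From now on, $\Omega$ is as in Theorem \ref{t:main}. The letter $n$ denotes an element of the index set of an ultrafilter $\U$, and all limits are taken along $\U$.

\begin{prop}\label{p:reduction}
Let $(\alpha_n,\beta_n)$ be a bounded family in $\Sigma$. Then there are a ring $\A$ as in Section \ref{s:curve}, a box $\mathsf Q$, a finite family $G\subset\A$ and functions $\mathsf a,\mathsf b\in\A$ with the following properties.
\begin{enumerate}[(i)]
\item There is a point $x=(x_n)$ such that $G(x_n)=0$ and $(\mathsf a,\mathsf b)(x_n)=(\alpha_n,\beta_n)$ for $\U$-almost every $n$.
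\item For each $\xi\in\mathsf Q\cap\{G=0\}$, there is a non-trivial solution $u_\xi$ of \eqref{e:fucik} with parameters $(\mathsf a(\xi),\mathsf b(\xi))$. The map $\xi\mapsto u_\xi\in L^\infty(\Omega)$ is locally Lipschitz.
\end{enumerate}
\end{prop}

Let $u_n$ be corresponding solutions with $\|u_n\|_{L^2}=1$. Let $M$ be the double of $\Omega$, which is a compact Riemann surface with a reflection fixing $\de\Omega$. We extend $u_n$ to $M$ as an odd function. Near $\de\Omega$ we use conformal coordinates in which the reflection is the complex conjugation and $\Omega$ lies above the real axis. In a conformal coordinate, the equation reads
\begin{equation}\label{e:local}
-\Delta v=\varrho\,(\alpha v^+-\beta v^-)
\end{equation}
on the side of $\Omega$, with $\varrho$ analytic up to the real axis. This is where the analyticity of $\de\Omega$ is used. On the other side, the right-hand side is always understood as the odd extension, which is Lipschitz. All the constructions below commute with the reflection, so we only describe them over $\overline\Omega$.

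The $u_n$ are bounded in $W^{3,p}(M)$ for every $p<\infty$ and converge in $C^2$ to some $u_\infty\not\equiv0$. The right-hand sides then converge in $H^1$, so $u_n\to u_\infty$ in $H^3$. Since $|\Delta u_\infty|\le C|u_\infty|$, all zeros of $u_\infty$ have finite order, and the \emph{singular} ones, of order at least two, are finite in number \cite{HW}.

\subsection{Blow-up at a singular zero}

\begin{lm}\label{l:blowup}
Let $v_n\to v$ in $C^2$ near $p\in\C$, where $v_n$ solves \eqref{e:local} with parameters $(\alpha_n,\beta_n)$ and with weights $\varrho_n$ bounded in $C^1$. Suppose that $v$ has a zero of order $m\ge2$ at $p$. Then there are a sign $\varsigma$ and numbers $p_n\to p$, $\lambda_n\to\lambda\in\C\setminus\{0\}$ and $0\le t_n\to0$ such that $V_n(z):=v_n(p_n+\lambda_nz)$ satisfies
\begin{equation}\label{e:annulus}
\big\|r^{-m}V_n(r\,\cdot)-\varsigma\im z^m\big\|_{W^{3,4}(\frac12<|z|<2)}\le C\Big(r^{1/2}+\frac{t_n}r\Big)\qquad\text{for }t_n<r<\frac1C.
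\end{equation}
If $t_n>0$, then $t_n^{-m}V_n(t_n\,\cdot)$ converges locally in $C^2$ and in $H^3$ to a harmonic polynomial of degree $m$, all of whose zeros have order less than $m$. If the $v_n$ are odd and $p$ is real, then $p_n$ and $\lambda_n$ are real.
\end{lm}

\begin{proof}
Write $\Delta v_n=k_nv_n$ with $|k_n|\le C$. On a small disc centered at $p$, let $h_n$ solve $\Delta h_n=k_nh_n$ with boundary value $1$. Then $\frac12\le h_n\le2$ and $|\nabla h_n|\le C$. The quotient $w_n=v_n/h_n$ solves $\operatorname{div}(h_n^2\nabla w_n)=0$, so $|\bar\de\de w_n|\le C|\de w_n|$. By the similarity principle \cite{Ve}, $\de w_n$ is a holomorphic function multiplied by $e^{s_n}$, with $s_n$ bounded in $C^{1/2}$. By Hurwitz's theorem, near $p$ we have
$$\de w_n=E_nq_n,$$
where $q_n$ is a monic polynomial of degree $m-1$ whose roots tend to $p$, and $E_n$ and $1/E_n$ are bounded in $C^{1/2}$.

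Let $p_n$ be the barycenter of the roots, and choose $\lambda_n$ with $2i\,h_n(p_n)E_n(p_n)\lambda_n^m=\varsigma m$. In the odd case $q_n$ is real and $E_n(p_n)$ is imaginary, and we choose $\varsigma$ so that $\lambda_n$ can be taken positive. Integrating from $p_n$, we get
$$V_n(z)=\varsigma\im P_n(z)+O\big(|z|^{1/2}(|z|+t_n)^m\big).$$
Here $P_n=z^m+\sum_{j\le m-2}c_{n,j}z^j$, the derivative $P_n'$ is proportional to $q_n(p_n+\lambda_nz)$, the coefficient $c_{n,0}$ is imaginary, and $t_n:=\max_j|c_{n,j}|^{1/(m-j)}$. Elliptic estimates give \eqref{e:annulus}. If $t_n>0$, they also give the convergence to $\varsigma\im P$, where $P$ has the same form as $P_n$ and $P\ne z^m$. If $\im P$ had a zero of order $m$ at $z_0$, then $P-(z-z_0)^m$ would be a real constant. The form of $P$ would force $z_0=0$ and $P=z^m$, a contradiction.
\end{proof}

We apply the lemma at each singular zero of $u_\infty$, then at each singular zero of the resulting harmonic polynomials, and so on. The orders decrease, so we obtain a finite tree. Each vertex carries a convergent family $v_n\to v_\infty$, defined on $M$ for the root and on larger and larger discs for the other vertices. Each singular zero of $v_\infty$ gives an edge $e$, with an order $m$, a sign $\varsigma$ and parameters $p_e,\lambda_e,t_e$. If $t_{e,n}>0$, the edge leads to a new vertex and is called \emph{finite}. If $t_{e,n}=0$, it has no second vertex and is called \emph{infinite}.

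We regard $\mu=(\alpha,\beta,(p_e,\lambda_e,t_e)_e)$ as a variable close to its limit value $\mu_\infty$, with $p_e,\lambda_e$ real for the edges on the real axis. Passing to the next vertex replaces $\varrho(\zeta)$ by $t_e^2|\lambda_e|^2\varrho(p_e+\lambda_et_e\zeta)$. Thus the weight at each vertex is real-analytic in $(\zeta,\mu)$, also at $t_e=0$.

\subsection{Straightening the nodal set}
For $z=re^{i\theta}$, let
\begin{equation}\label{e:gauge}
\mathsf z(z,\psi)=z\Big(1-\frac{i\varsigma}m\,\psi\,e^{-im\theta}\Big).
\end{equation}
We describe a function $V$ close to $\varsigma\im z^m$ by the small real function $\psi$ for which
$$V\big(\mathsf z(z,\psi(z))\big)=\varsigma\im z^m.$$
To first order, $V=\varsigma\im z^m+r^m\psi$. Set $r=r_0e^{-s}$. By scaling, $r^{2-m}\Delta V$, evaluated at $\mathsf z$, is a quasilinear expression in $\psi$ which does not depend explicitly on $s$. It vanishes at $\psi=0$ and its linear part is $L\psi$. Thus, for $V=v(p_e+\lambda_e\,\cdot)$, the equation \eqref{e:local} takes the form \eqref{e:neck}, with
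$$b=-|\lambda_e|^2\varrho(p_e+\lambda_e\mathsf z)\big(\alpha(\varsigma\sin m\theta)^+-\beta(\varsigma\sin m\theta)^-\big).$$
The point is that the positive and negative parts no longer involve the unknown. On the real axis, $\psi$ is odd, and this formula is used for $0\le\theta\le\pi$ and extended by reflection.

Fix a small $r_0$. The \emph{neck} of an edge is the annulus $t_e/r_0\le|z|\le r_0$. It is a cylinder of length $\tau_e$, where $t_e=r_0^2e^{-\tau_e}$, or a half-cylinder if $e$ is infinite. By \eqref{e:annulus}, the function $u_n$ is described on it by some $\psi_n$ of size $Cr_0^{1/2}(e^{-s/2}+e^{s-\tau_e})$ in the local $H^3$ norms. So, if $r_0$ is small, $\psi_n$ is the solution given by Proposition \ref{p:neck}, with data
\begin{equation}\label{e:smalldata}
|d_n|\le Cr_0^{1/2}\qquad\text{and}\qquad d_{0,n}\to0.
\end{equation}

The \emph{piece} of a vertex is $M$ for the root, and the disc $|\zeta|\le1/r_0$ otherwise, with the discs $|z|<r_0$ removed, where $z=(\zeta-p_{e,\infty})/\lambda_{e,\infty}$ at each singular zero. Let $P$ be the disjoint union of the pieces. On $P$, we describe a function $v$ by the relation
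\begin{equation}\label{e:chart}
v\big(Z(\zeta,\psi(\zeta),\mu)\big)=U:=U_0(\zeta)+\eta(\zeta)\psi(\zeta),
\end{equation}
where $U_0$, $\eta$ and $Z$ are smooth in $\zeta$, $Z$ is analytic in $(\psi,\mu)$, and they are chosen as follows.

\begin{itemize}
\item On the annuli $r_0\le|z|\le8r_0$, we take $\eta=0$ and $Z=p_e+\lambda_e\mathsf z(z,\psi)$. We take $U_0=\varsigma\im z^m$ for $|z|\le2r_0$, and interpolate on $2r_0\le|z|\le4r_0$ with a smooth function very close to $v_\infty$ in $C^2$. On the annuli $1/(8r_0)\le|\zeta|\le1/r_0$ we do the same, with $Z=\mathsf z(\zeta,\psi)$ and with $U_0=\varsigma\im\zeta^m$ for $|\zeta|\ge1/(2r_0)$.
\item Elsewhere, $U_0$ is this smooth approximation of $v_\infty$, $\eta=1-\chi$ and $Z=\zeta-\psi\chi\nabla U_0$. The cut-off function $\chi$ equals $1$ near the annuli and near the closure of the part of $\{v_\infty=0\}$ off the real axis. It vanishes near the critical points of $v_\infty$ and, on the root, near the part of $\de\Omega$ outside the coordinate discs of the singular zeros.
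\end{itemize}
The formulas for $Z$ are patched by a partition of unity. On the root, the passage from a boundary coordinate to the coordinate of $\Omega\subset\C$ takes place inside $\Omega$.

In all regions, $\de_\psi(v_\infty(Z)-U)<0$. By the implicit function theorem, $v_\infty$ is described by a function $\psi_\infty\in W^{3,4}(P)$. It is $O(r_0^{1/2})$ in $C^2$ on the annuli, in cylindrical coordinates, and as small as we like elsewhere, and the corresponding map $Z$ is an orientation preserving embedding of each piece. Likewise, $v_n$ is described by $\psi_n$, with the parameter $\mu_n$, and $\psi_n\to\psi_\infty$ in $H^3(P)$. Along $\de P$ it has the same Cauchy data as the function $\psi_n$ on the necks.

For odd $\psi$ close to $\psi_\infty$ in $H^3\subset C^1$, the function $U$ has the same sign as $U_0$. Hence, on the side of $\Omega$,
$$\alpha U^+-\beta U^-=\big(\alpha\mathbf 1_{\{U_0>0\}}+\beta\mathbf 1_{\{U_0<0\}}\big)U.$$
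Pulling back \eqref{e:local} by $Z$, we therefore get a quasilinear elliptic equation $\mathcal E(\psi,\mu)=0$, where $\mathcal E$ is a holomorphic map from a neighborhood of $(\psi_\infty,\mu_\infty)$, with $\psi\in H^3(P)$, to $H^1(P)$.

\subsection{Proof of Proposition \ref{p:reduction}}
We take as unknown $\mathbf z=(\psi,\alpha,\beta,(p_e,\lambda_e,d_{0,e})_e)$, with $d_{0,e}$ present only for finite edges. On each neck, we read $d_\pm$ off the Cauchy data of $\psi$ and solve \eqref{e:neck}. We require that $\mathcal E(\psi,\mu)=0$ and that the Cauchy data agree along $\de P$. For the Dirichlet data this is automatic, except for finitely many modes.

For each finite edge, $\mathbf N_e=(e^{-\tau_e},\mathcal C_{\tau_e}-\mathcal C_\infty)$ is a Dulac function by Proposition \ref{p:neck}. Evaluation of a bounded holomorphic function is jointly holomorphic in the function and in the argument. So our system has the form
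$$\mathcal S\big(\mathbf z,(\mathbf N_e(\tau_e))_e\big)=0,$$
where $\mathcal S$ is holomorphic near $(\mathbf z_\infty,0)$, with values in the product of $H^1(P)$, $H^{3/2}(\de P)$ and a finite dimensional space. By construction, the $u_n$ give solutions with $\mathbf z_n\to\mathbf z_\infty$ and $\tau_{e,n}\to+\infty$.

We claim that $\de_{\mathbf z}\mathcal S(\mathbf z_\infty,0)$ is Fredholm. Up to finite dimensional factors and compact terms, it is the operator $(\mathcal L,\de_\nu+T)$. Here $\mathcal L$ is a real second order elliptic operator with $C^1$ coefficients, $\nu=\pm\de_s$ is the outer normal, and $T=|\de_\theta|+O(r_0^{1/2})$ as a map from $H^{5/2}$ to $H^{3/2}$, by Proposition \ref{p:neck} and \eqref{e:smalldata}. On collars of $\de P$ of fixed length, the coefficients of $\mathcal L$ are, up to a factor, $O(r_0^{1/2})$-close in $C^1$ to those of $\de_s^2+\de_\theta^2$. Fourier series on the collars and interior estimates give, for small $r_0$ and all $\sigma\in[0,1]$,
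$$\|\phi\|_{H^3}\le C_{r_0}\big(\|\mathcal L\phi\|_{H^1}+\|(\de_\nu+\sigma T)\phi\|_{H^{3/2}}+\|\phi\|_{H^2}\big).$$
These operators are thus semi-Fredholm, and their index does not depend on $\sigma$. For $\sigma=0$ we have a regular oblique derivative problem, which is Fredholm. This proves the claim.

By the Lyapunov--Schmidt reduction, near $(\mathbf z_\infty,0)$ the system is equivalent to $\mathbf z=\mathbf z(y,\mathbf N)$ and $G(y,\mathbf N)=0$. Here $y$ is the component of $\mathbf z-\mathbf z_\infty$ in the kernel, both maps are holomorphic, and $G$ has finitely many components. Inserting $\mathbf N_e(\tau_e)$, we obtain $G\subset\A$, and we let $\mathsf a,\mathsf b\in\A$ be the components $\alpha,\beta$ of $\mathbf z$. This gives (i).

Conversely, let $\xi$ be a zero of $G$ in a small box. We glue the pieces and the necks, and express all the maps $Z$ and all the functions $U$ in the original scale. Since the Cauchy data agree, we get a $C^1$ function $U$ and a $C^1$ map $Z$ to $M$, on a closed surface with a puncture for each infinite neck. The map $Z$ has positive Jacobian and extends continuously to the punctures. It has degree one, because everything except the root piece is mapped into the discs $|z|<2r_0$ around the singular zeros of $u_\infty$. So it is a diffeomorphism onto the complement of a finite set, and it commutes with the reflection. The function $u_\xi=U\circ Z^{-1}$ is odd, bounded and non-trivial. Outside the finite set it is $C^1$ and solves the equation on both sides of the gluing curves, hence weakly across them. The remaining singularities are removable, and $u_\xi$ solves \eqref{e:fucik}.

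Outside the discs $|z|<2r_0$, the function $u_\xi$ is locally Lipschitz in $\xi$, since $\psi\in C^1(P)$ and $\mu$ depend analytically on $\xi$. Inside them, $|\Delta(u_\xi-u_{\xi'})|\le C|u_\xi-u_{\xi'}|+C_\xi|\xi-\xi'|$ for $\xi'$ near $\xi$. The maximum principle on small discs completes the proof of (ii). \qed

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}
Fix $(\alpha_0,\beta_0)\in\Sigma$.

\smallskip\noindent{\it Step 1. A differential identity.}
Let $u$ and $v$ solve \eqref{e:fucik} with parameters $(\alpha,\beta)$ and $(\alpha',\beta')$, and let $f(u)=\alpha u^+-\beta u^-$. Testing each equation with the other solution, we get
$$(\alpha'-\alpha)\int_\Omega v^+u-(\beta'-\beta)\int_\Omega v^-u=\int_\Omega\big(f(u)v-f(v)u\big).$$
The last integrand vanishes where $uv\ge0$, and is bounded by $C|u-v|^2$ elsewhere. Therefore, in the setting of Proposition \ref{p:reduction}, we have $\|u_\xi^+\|_{L^2}^2\,d\mathsf a+\|u_\xi^-\|_{L^2}^2\,d\mathsf b=0$ along every smooth path in $\mathsf Q\cap\{G=0\}$. In terms of $\vartheta=\mathsf a-\mathsf b$, this reads
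\begin{equation}\label{e:slope}
d\mathsf b=-\frac{\|u_\xi^+\|_{L^2}^2}{\|u_\xi\|_{L^2}^2}\,d\vartheta.
\end{equation}

\smallskip\noindent{\it Step 2. Finitely many arcs cover $\Sigma$ near $(\alpha_0,\beta_0)$.}
Let $\Sigma'$ be the intersection of $\Sigma$ with the punctured unit disc centered at $(\alpha_0,\beta_0)$. Let $\U$ be any ultrafilter on $\Sigma'$ converging to $(\alpha_0,\beta_0)$. We apply Proposition \ref{p:reduction} to $\Sigma'$, indexed by itself.

The value $\vartheta(x)$ is not standard. Otherwise it would be $\alpha_0-\beta_0$, and then $\mathsf a(x)$ would not be standard. Proposition \ref{p:curve}, applied to the family $(G,\vartheta-\vartheta(x))$ and to the function $\mathsf a$, would give a connected manifold on which $\vartheta$ is constant and $\mathsf a$ is not. This contradicts \eqref{e:slope}.

We can thus apply Proposition \ref{p:curve} to $G$ and $\vartheta$. By \eqref{e:slope}, the functions $\mathsf a$ and $\mathsf b$ are constant along the path, so $(\mathsf a,\mathsf b)(x)=(\mathsf a,\mathsf b)(\gamma(s))$ with $s$ infinite. The germs $\mathsf a\circ\gamma$ and $\mathsf b\circ\gamma$ belong to a Hardy field. Hence they tend to $\alpha_0$ and $\beta_0$, the derivative of $\vartheta\circ\gamma$ is eventually non-zero, and $(\mathsf b\circ\gamma)'/(\vartheta\circ\gamma)'$ has a limit. By \eqref{e:slope}, this quotient lies in $[-1,0]$. So the image of the tail of $\gamma$ under $(\mathsf a,\mathsf b)$ is an arc issuing from $(\alpha_0,\beta_0)$, which is contained in $\Sigma'$ and belongs to $\U$.

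Suppose that no finite family of arcs obtained in this way covers $\Sigma'$ near $(\alpha_0,\beta_0)$. Then their complements in $\Sigma'$, together with the traces of the neighborhoods of $(\alpha_0,\beta_0)$, generate a proper filter. An ultrafilter containing it converges to $(\alpha_0,\beta_0)$ and contains none of the arcs, which is impossible.

\smallskip\noindent{\it Step 3. The arcs can be taken disjoint.}
Suppose that two of the arcs, coming from regular curves $\gamma$ and $\tilde\gamma$, meet along a sequence tending to $(\alpha_0,\beta_0)$. Using a free ultrafilter on $\N$, this sequence defines points $x$ on $\gamma$ and $\tilde x$ on $\tilde\gamma$. Each of the two curves was obtained from $(B_k)$, so it is locally the zero set of functions $g$, respectively $\tilde g$, with independent differentials. We apply Proposition \ref{p:curve} to the point $(x,\tilde x)$, to the function $\vartheta$ and to the family $(g,\tilde g,\mathsf a-\tilde{\mathsf a},\mathsf b-\tilde{\mathsf b})$. Near some term of the sequence, the manifold $W_0$ is contained in $\gamma\times\tilde\gamma$, and $\vartheta$ is not constant on it. So the functions $\varphi$ of the two arcs agree on an interval, and by analyticity the arcs coincide near $(\alpha_0,\beta_0)$.

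After discarding repetitions, the theorem holds in the neighborhood
\begin{equation}\label{e:nbhd}
\big\{|(\alpha-\beta)-(\alpha_0-\beta_0)|<\eps,\ \ |\beta-\beta_0|<2\eps\big\}
\end{equation}
for every small $\eps>0$. \qed

\subsection{Proof of Corollary \ref{c:main}}
In the neighborhood \eqref{e:nbhd}, the set $\Sigma$ has finite length and is an analytic submanifold away from the center. Its complement has finitely many components, since the arcs are disjoint graphs over half-intervals. Along each arc, one of the coordinates $\alpha,\beta$ is non-increasing and the other is non-decreasing, so a line of positive slope meets it at most once. Since $\Sigma$ is closed, every compact set is covered by finitely many such neighborhoods and finitely many discs disjoint from $\Sigma$. The three claims follow. \qed

\end{document}
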